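\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{An Esteban--Lions theorem for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $(-\Delta)^su=f(u)$ in a half-space of $\R^n$, $n\geq2$, with $u=0$ outside. For all but countably many $s\in(0,1)$, and also for $s=1/2$, we show that zero is the only bounded finite energy solution whenever $f\in C^2$, $f(0)=0$ and $f'(0)<0$. No sign or symmetry of $u$ is assumed, and gradient systems are allowed.

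The fractional Pohozaev identity only gives that $u/\delta^s$ vanishes on the boundary. The main step is a unique continuation theorem from this single boundary condition. It rests on a nonlocal effect: at low tangential frequencies the condition splits into infinitely many independent ones, which annihilate all the moments of $u$.
\end{abstract}

\maketitle

\section{Introduction and results}

Fix $s\in(0,1)$ and $n\geq2$, and write $x=(x',y)\in\R^{n-1}\times\R$. This paper concerns the problem
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}(-\Delta)^su&=&f(u)&\text{in }\Omega\\ u&=&0&\text{in }\R^n\setminus\Omega\end{array}\right.
\end{equation}
in the half-space $\R^n_+=\{y>0\}$ and, more generally, in
\begin{equation}\label{Om}
\Omega=\{y>\varphi(x')\},\qquad \varphi\geq0\ \text{ Lipschitz and compactly supported}.
\end{equation}
Here $(-\Delta)^s$ is the operator with symbol $|\xi|^{2s}$. A weak solution is a function $u\in H^s(\R^n)$ which vanishes outside $\Omega$ and satisfies the equation when tested against all such functions.

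For $s=1$, Esteban and Lions \cite{EL} proved that such problems have no nontrivial finite energy solution, whatever its sign. Their argument has two steps. A Pohozaev identity for translations gives $\partial u/\partial\nu=0$ on the boundary, and then unique continuation gives $u\equiv0$.

For $s<1$, the tool for the first step is the identity of Ros-Oton and Serra \cite{RS}. In it, $\partial u/\partial\nu$ is replaced by $u/\delta^s$, with $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. The second step breaks down, because $u$ does not solve the equation outside $\Omega$ even when $u/\delta^s$ vanishes on $\partial\Omega$. For nonnegative solutions one can turn to the Hopf lemma, but for sign-changing ones no substitute was available. The same obstacle left the sign-changing critical case open in \cite{RS}.

Our purpose is to supply the second step for equations with positive mass. The proof depends on the arithmetic of $s$. Let $\mathcal S\subset(0,1)$ be the countable set formed by the rationals and by the zeros of the determinants \eqref{dets} below. It does not depend on $n$ or $f$. We call $s$ \emph{admissible}, with exponent $\theta$, in either of these cases:
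\begin{itemize}
\item[(A)] $s\notin\mathcal S$, and $\theta=s$;
\item[(B)] $s$ is a reduced fraction with even denominator, and $\theta$ is its numerator.
\end{itemize}

\begin{thm}\label{main}
Let $n\geq2$, let $s$ be admissible, and let $\Omega$ be as in \eqref{Om}. Let $f=\nabla F:\R^N\to\R^N$ be locally Lipschitz, and assume that for some $\mu>0$
\begin{equation}\label{mass}
f(t)=-\mu t+O(|t|^{1+\theta})\qquad\text{as }t\to0.
\end{equation}
Then every bounded weak solution $u:\R^n\to\R^N$ of \eqref{eq} is identically zero.
\end{thm}

Thus, if $s\notin\mathcal S$ or $s\in\{\frac12,\frac14,\frac16,\dots\}$, the theorem covers every scalar $f\in C^2$ with $f(0)=0$ and $f'(0)<0$. For standing waves of the fractional Schr\"odinger equation it gives the following.

\begin{cor}\label{nls}
Let $n\geq2$. Assume that $s\notin\mathcal S$ and $p\geq1+s$, or that $\frac1{2s}\in\N$ and $p\geq2$. Then the problem
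\[(-\Delta)^su+u=|u|^{p-1}u\ \text{ in }\R^n_+,\qquad u=0\ \text{ in }\R^n\setminus\R^n_+\]
has no nontrivial bounded weak solution, real or complex.
\end{cor}

For nonnegative solutions, nonexistence and monotonicity in half-spaces were obtained by Fall and Weth \cite{FW1,FW2} with moving spheres and moving planes; see also \cite{CGW}. De Luca, Felli and Vita \cite{DFV} proved unique continuation from a boundary point at which the solution vanishes to infinite order. The vanishing of $u/\delta^s$ is much weaker than this. Whether it implies $u\equiv0$ is a delicate question even for radial eigenfunctions with a potential; see \cite{Rad}. As far as we know, Theorem \ref{main} is the first result of Esteban--Lions type for sign-changing solutions of subcritical fractional equations in dimensions $n\geq2$.

\begin{rem}
The theorem falls short of a complete fractional version of \cite{EL} in three ways. A countable set of orders is left out, and it contains the fractions with odd denominator. Powers close to $1$ are not covered. Finally, $\mu>0$ is essential in the proof, so we do not settle the critical problem raised in \cite{RS}.
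\end{rem}

Theorem \ref{main} is deduced from two statements. The first is the form of the Pohozaev identity that we need. Since $\delta^s\chi_\Omega$ is not locally in $H^{1+s}$, its conclusion is a way to say that $u/\delta^s$ vanishes on $\partial\Omega$.

\begin{prop}\label{poh}
Let $s\in(0,1)$, let $\Omega$ be as in \eqref{Om}, and let $f=\nabla F$ be locally Lipschitz with $f(0)=0$. Then every bounded weak solution of \eqref{eq} belongs to $H^{1+s}(\R^n)$.
\end{prop}

The second is the unique continuation theorem. From now on, $L=(-\Delta)^s$ and $\jp x=1+|x|$.

\begin{thm}\label{ucp}
Let $n\geq2$ and let $s$ be admissible. Let $u\in H^{1+s}\cap L^\infty(\R^n;\R^N)$ vanish in $\{y<0\}$ and tend to zero at infinity. Assume that, for some $R_0$,
\begin{equation}\label{ineq}
|Lu+u|\leq C|u|^{1+\theta}+W|u|\qquad\text{a.e. in }\R^n_+\setminus B_{R_0},
\end{equation}
where $W$ decays faster than every power of $|x|$. Then $u\equiv0$.
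\end{thm}

No equation is imposed in $B_{R_0}$. Hence the statement is false for $s=1$, as any $u\in C_c^\infty(\R^n_+)$ shows.

The idea behind Theorem \ref{ucp} is as follows. Let $g=Lu+u$, and take the Fourier transform in $x'$ at the frequency $k\omega$, with $k>0$ and $|\omega|=1$. A Wiener--Hopf factorization turns the boundary condition into
\begin{equation}\label{idea}
\int_{\R^n_+}g(x)\,e^{-ik\omega\cdot x'}E_k(y)\,dx=0
\end{equation}
for an explicit kernel $E_k$. This is only one equation per frequency. However, $1+|\xi|^{2s}$ is neither smooth nor homogeneous, and so the expansion of \eqref{idea} as $k\downarrow0$ contains a \emph{two}-parameter family of powers $k^{d+2sj}$. Each coefficient must vanish. For admissible $s$ these equations are enough to prove the next result.

\begin{prop}\label{moments}
Let $n\geq2$, let $s$ be admissible, and let $m\geq0$ be an integer. Let $u\in H^{1+s}(\R^n)$ vanish in $\{y<0\}$. Assume that $\jp x^mu\in L^1$ and that
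\[|Lu+u|\leq C\jp x^{-M}\ \text{ in }\R^n_+\setminus B_{R_0},\qquad M=(1+\theta)(n+2s+m).\]
Then $\int x^\gamma u\,dx=0$ for all multi-indices with $|\gamma|\leq m$.
\end{prop}

Vanishing moments improve the decay of $u$. By \eqref{ineq} they improve the decay of $g$ even more, and then further moments vanish. In the end all moments vanish, and a weighted estimate gives $u\equiv0$.

Several of our tools come from earlier work. The factorization method is classical \cite{Es}, and Grubb \cite{Gr} used it to prove Pohozaev identities. The factors of symbols such as $1+(k^2+\eta^2)^s$ were studied by Kwa\'snicki \cite{Kw}; see also \cite{FG}. That a nonsmooth symbol links decay to vanishing moments is the basis of I\'orio's theorems for the Benjamin--Ono equation \cite{Io}. The separation of nonresonant fractional powers is reminiscent of the entanglement principle of \cite{FKU}.

Section \ref{s2} contains the proof of Proposition \ref{poh} and derives Theorems \ref{main} and \ref{ucp} from Proposition \ref{moments}. Section \ref{s3} is devoted to the low frequency expansion, and Section \ref{s4} to Proposition \ref{moments}. The Appendix shows that $\mathcal S$ is countable.

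\section{Translations, decay, and nonexistence}\label{s2}

\begin{proof}[Proof of Proposition \ref{poh}]
Normalize $F(0)=0$, so that $F(u)\in L^1$. For unit vectors $e$ close to $e_n$ and $h>0$ we have $\Omega+he\subset\Omega$. Hence $u_h-u$ is a test function, where $u_h=u(\cdot-he)$. Let $[\,\cdot\,]$ be the seminorm $\|L^{1/2}\cdot\|_{L^2}$. Since $[u_h]=[u]$ and $\int F(u_h)=\int F(u)$,
\[\tfrac12[u_h-u]^2=-\int f(u)\cdot(u_h-u)=\int\bigl\{F(u_h)-F(u)-f(u)\cdot(u_h-u)\bigr\}.\]
The right side is at most $C\|u_h-u\|_{L^2}^2$. On the Fourier side, the high frequencies in this norm can be absorbed by $[u_h-u]^2$, and the bounded frequencies contribute $O(h^2)$. Thus $[u_h-u]\leq Ch$. The vectors $e$ span $\R^n$, so $u\in H^{1+s}(\R^n)$.
\end{proof}

In the next two lemmas, $s\in(0,1)$ is arbitrary, $u\in H^{1+s}\cap L^\infty$ vanishes in $\{y<0\}$, and
\begin{equation}\label{half}
|Lu+u|\leq\tfrac12|u|\qquad\text{a.e. in }\R^n_+\setminus B_{R_1}
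\end{equation}
for some $R_1\geq1$. For $m=0$, the first lemma gives the decay rate that is familiar from \cite{FLS}.

\begin{lem}\label{decay}
Let $m\geq0$ be an integer. If $m\geq1$, assume that $|u|\leq C\jp x^{-\beta}$ for some $\beta>n+m-1$, and that the moments of $u$ of order less than $m$ vanish. Then $|u|\leq C\jp x^{-n-2s-m}$.
\end{lem}

\begin{proof}
Suppose that $|u|\leq C\jp x^{-\beta}$, with $\beta$ as in the statement, or with $\beta\geq0$ if $m=0$. Decreasing $\beta$ slightly if needed, we may assume that $\beta\neq n+m$. We will show that
\begin{equation}\label{gain}
|u|\leq C\jp x^{-\beta'-2s},\qquad\beta'=\min\{\beta,n+m\}.
\end{equation}
Finitely many applications of \eqref{gain} prove the lemma.

Let $R=|x_0|$ be large. Take $\chi\in C_c^\infty(B_{R/2}(x_0))$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{R/4}(x_0)$. For $x\in B_{R/8}(x_0)$,
\[L((1-\chi)u)(x)=-c_{n,s}\int J(z)u(z)\,dz,\qquad J(z)=\frac{1-\chi(z)}{|x-z|^{n+2s}}.\]
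We may subtract from $J$ its Taylor polynomial $P$ of degree $m-1$ at the origin, with $P=0$ if $m=0$. In $B_{R/2}$ we have $|J-P|\leq CR^{-n-2s}(|z|/R)^m$. Outside $B_{R/2}$, the difference is at most $CR^{-n-2s}(|z|/R)^{m-1}$ if $m\geq1$, and at most $C|z|^{-n-2s}$ if $m=0$. Integrating these bounds and using \eqref{half}, we find that $v=\chi u$ satisfies
\[|Lv+v|\leq\tfrac12|v|+C_1R^{-\beta'-2s}\quad\text{in }D=B_{R/8}(x_0)\cap\R^n_+.\]
Moreover, $|v|\leq C_1R^{-\beta}$ in $\R^n$.

Fix a smooth $\phi\geq0$ with $\phi=0$ in $B_{1/16}$ and $\phi=1$ outside $B_{1/8}$, and set
\[b(x)=C_1R^{-\beta}\phi\bigl((x-x_0)/R\bigr)+C_2R^{-\beta'-2s}.\]
For a large $C_2$ independent of $R$, we have $Lb+\frac12b\geq C_1R^{-\beta'-2s}$. Also $b\geq|v|$ outside $D$. Let $t=\|(|v|-b)_+\|_{L^\infty}$. Then $(L+1)(b+t/2)\geq|Lv+v|$ in $D$. By the weak comparison principle, $e\cdot v\leq b+t/2$ for every unit vector $e\in\R^N$. Hence $t\leq t/2$, that is, $|v|\leq b$. In $B_{R/16}(x_0)$ this is \eqref{gain}.
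\end{proof}

\begin{lem}\label{flat}
If $u$ decays faster than every power and all its moments vanish, then $u\equiv0$.
\end{lem}

\begin{proof}
Let $\sigma\in\N+\frac12$ with $\sigma>n$, and let $\tau=\sigma+s-n/2$. We claim that
\begin{equation}\label{garding}
\int|x|^{2\tau}u\cdot Lu\geq-C\sigma^{2s}\int|x|^{2\tau-2s}|u|^2,
\end{equation}
with $C$ depending only on $n$ and $s$. Mollification preserves the vanishing of moments, and both sides pass to the limit because $Lu\in L^2$. So we may assume that $u$ is a scalar Schwartz function. Then $Lu$ is a Schwartz function too, since $\hat u$ is flat at the origin.

Let $Y$ be a spherical harmonic of degree $\ell$, and set
\[\mathcal Mv(z)=\int v(x)\,|x|^{z-n}\,Y(x/|x|)\,dx.\]
The formula for the Fourier transform of homogeneous functions \cite[Ch.~IV, Theorem~4.1]{SW} gives, for $0<\re z<n-2s$,
\[\mathcal M(Lu)(z+2s)=\lambda_\ell(z)\,\mathcal Mu(z),\qquad
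\lambda_\ell(z)=4^s\,G\Bigl(\frac{\ell+z}2\Bigr)\,G\Bigl(\frac{\ell+n-z}2-s\Bigr),\]
where $G(w)=\Gamma(w+s)/\Gamma(w)$. By analytic continuation the identity also holds for $z=\sigma+it$.

On this line, $\re\frac{\ell+n-z}2\in\frac14+\frac12\Z$. Hence Stirling's formula and the reflection formula give $|G(w)|\leq C(1+|w|)^s$ for both factors. Let $w_0=(\ell+it)/2$. If $|w_0|\geq C_0\sigma$ with $C_0=C_0(n,s)$ large, then
\[\lambda_\ell(\sigma+it)=4^s|w_0|^{2s}\bigl(1+O(\sigma/|w_0|)\bigr)\]
has positive real part. Otherwise $|\lambda_\ell(\sigma+it)|\leq C\sigma^{2s}$. In all cases $\re\lambda_\ell(\sigma+it)\geq-C\sigma^{2s}$. Now \eqref{garding} follows from Plancherel's theorem for the Mellin transform, summed over an orthonormal basis of spherical harmonics.

By \eqref{half} and \eqref{garding},
\[\frac12\int|x|^{2\tau}|u|^2\leq CR_1^{2\tau}+C\sigma^{2s}\int|x|^{2\tau-2s}|u|^2.\]
For a large $A$ independent of $\sigma$, the part of the last integral over $\{|x|\geq A\sigma\}$ is absorbed by the left side. Thus $\||x|^\tau u\|_{L^2}\leq C(A\sigma)^\tau$. It follows that $\||x|^ju\|_{L^2}\leq(Cj)^j$ for all integers $j\geq1$, and so $e^{\varepsilon|x|}u\in L^2$ for some $\varepsilon>0$. Then $\hat u$ is real analytic and flat at the origin, hence zero.
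\end{proof}

Taking Proposition \ref{moments} for granted, we can now prove the main results.

\begin{proof}[Proof of Theorem \ref{ucp}]
Since $u\to0$ at infinity, \eqref{half} holds for some $R_1$. We show by induction on $m$ that $|u|\leq C_m\jp x^{-n-2s-m}$ and that the moments of order less than $m$ vanish. For $m=0$ this is Lemma \ref{decay}.

Assume it for some $m$. By \eqref{ineq}, each component of $u$ satisfies the hypotheses of Proposition \ref{moments}, so the moments of order $m$ vanish. Lemma \ref{decay}, with $m+1$ in place of $m$ and $\beta=n+2s+m$, completes the induction. Lemma \ref{flat} then gives $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{nls}]
After a dilation we may assume that $\mu=1$. Then $Lu+u=g$ in $\Omega$, where $g=f(u)+u$ satisfies $|g|\leq C|u|^{1+\theta}$. In particular $g\in L^2\cap L^\infty$.

Let $\mathcal G$ be the kernel of $(L+1)^{-1}$ in $\R^n$, which is nonnegative and integrable. By comparison, each component of $u$ is bounded in absolute value by $\mathcal G*|g|$. This function tends to zero at infinity, because $\mathcal G$ is the sum of an $L^2$ function and a function with arbitrarily small $L^1$ norm.

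By Proposition \ref{poh}, $u\in H^{1+s}(\R^n)$. Since $\R^n_+\setminus\Omega$ is bounded, Theorem \ref{ucp} applies and $u\equiv0$. The corollary is the case $f(t)=-t+|t|^{p-1}t$ with $N=1$ or $N=2$.
\end{proof}

\section{Behavior of the Wiener--Hopf factor at low frequency}\label{s3}

In this section $s\in(0,1)$ is arbitrary. Let $\psi(X)=\log(1+X^s)$, which is holomorphic for $|\arg X|<\pi$. For $k\geq0$ and $\re\zeta>0$, define
\begin{equation}\label{Phi}
\log\Phi_k(\zeta)=\frac1\pi\int_0^\infty\psi(k^2+t^2)\,\frac{\zeta\,dt}{\zeta^2+t^2}.
\end{equation}
We set $\Sigma=\{\zeta\neq0:|\arg\zeta|\leq3\pi/4\}$.

\begin{lem}\label{factor}
The function $\Phi_k$ extends holomorphically to $\{|\arg\zeta|<\pi\}$, and
\[\Phi_k(i\eta)\,\Phi_k(-i\eta)=1+(k^2+\eta^2)^s\qquad\text{for }\eta\in\R\setminus\{0\}.\]
Moreover, $|\Phi_k(\zeta)|\asymp(1+k+|\zeta|)^s$ in $\Sigma$, with constants depending only on $s$.
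\end{lem}

\begin{proof}
The real part of \eqref{Phi} is the Poisson integral of $\frac12\psi(k^2+\eta^2)$, and $\Phi_k(\bar\zeta)=\overline{\Phi_k(\zeta)}$. This gives the identity. The extension is obtained by rotating the path of integration to a ray $\arg t=\vartheta$, with $|\vartheta|<\pi/2$ and $|\arg\zeta-\vartheta|<\pi/2$.

For $\zeta\in\Sigma$ we always take $\vartheta=\frac12\arg\zeta$. On this ray, $|\arg(k^2+t^2)|\leq3\pi/4$ and
\begin{equation}\label{ray}
|\zeta^2+t^2|\asymp|\zeta|^2+|t|^2,\qquad|k^2+t^2|\asymp k^2+|t|^2.
\end{equation}
Hence $\psi(k^2+t^2)=2s\log(1+k+|\zeta|)+O(1+|\log|t/\zeta||)$. The integral of $\zeta/(\zeta^2+t^2)$ along the ray is $\pi/2$. Therefore $\log\Phi_k=s\log(1+k+|\zeta|)+O(1)$.
\end{proof}

The terms of $\log\Phi_k$ that are not even powers of $k$ can be computed exactly. With $(a)_i=a(a+1)\cdots(a+i-1)$, define for $j\geq1$
\begin{equation}\label{hX}
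h_j(z)=\sum_{i\geq0}\frac{(1/2)_i}{(sj+3/2)_i}\,z^{2i+1},\qquad
X_j=\frac{(-1)^j\,\Gamma(-sj-1/2)}{2\sqrt\pi\,j\,\Gamma(-sj)}.
\end{equation}
Put $\tau_j(k)=X_jk^{2sj}$, unless $2sj$ is an odd integer. In that case put
\[\tau_j(k)=Y_j\,k^{2sj}\log k,\qquad Y_j=\frac{(-1)^{j+1}}{\pi j}\binom{sj}{sj+1/2}\neq0.\]

Let $B$ be either the constant $1$ or one of the functions $B_\lambda(z)=z/(1+\lambda z)$, $\lambda>0$. All of them are bounded in $\Sigma$. We define formal series by
\[\Lambda(k,z)=\sum_{j\geq1}\tau_j(k)h_j(z),\qquad B(z)\,e^{\Lambda(k,z)}=\sum_{l\geq0}Q_l^B(k)\,z^l.\]
We say that a multiple of $k^\alpha(\log k)^\nu$ has \emph{order} $\alpha$, and we write $[\,\cdot\,]_K$ for the finite sum of the terms of order less than $K$. All orders lie in the locally finite set $\mathcal E=\N_0+2s\N_0$.

For the rest of the section we fix $K>0$ with $K\notin\mathcal E$. Constants may depend on $s$, $K$ and $B$.

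\begin{lem}\label{symbol}
Let $r=r(\zeta)=\frac14\min\{1,|\zeta|\}$. There are continuous functions $A_b$ on $\Sigma$, independent of $k$ and $B$, with $|A_b(\zeta)|\leq C(1+|\zeta|)^{-s}r^{-2b}$ and such that
\[\left|\frac{B(k/\zeta)}{\Phi_k(\zeta)}-\Bigl[\sum_{b,l\geq0}k^{2b+l}Q_l^B(k)\,A_b(\zeta)\,\zeta^{-l}\Bigr]_K\right|\leq C(1+|\zeta|)^{-s}\Bigl(\frac kr\Bigr)^K\]
for all $\zeta\in\Sigma$ and $0<k\leq\frac12$.
\end{lem}

\begin{proof}
Let $c_0>0$ be small. Each retained term is bounded by $C(1+|\zeta|)^{-s}(k/r)^{2b+l}$, with $2b+l<K$. So for $k\geq c_0r$ the estimate follows from Lemma \ref{factor}.

Assume that $k\leq c_0r$. We claim that
\begin{equation}\label{logexp}
\log\Phi_k(\zeta)=\log\Phi_0(\zeta)+\sum_{0<2b<K}k^{2b}a_b(\zeta)-[\Lambda(k,k/\zeta)]_K+O\bigl((k/r)^K\bigr),
\end{equation}
with $|a_b|\leq Cr^{-2b}$. Call a function of $k$ \emph{regular} if, up to an error $O((k/r)^K)$, it is a polynomial in $k^2$ in which the coefficient of $k^{2b}$ is $O(r^{-2b})$ for $b\geq1$. We split the ray of integration in \eqref{Phi} at $T=re^{i\vartheta}$.

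On the part $|t|\geq r$, the difference $\psi(k^2+t^2)-\psi(t^2)$ is holomorphic in $k^2$ and bounded for complex $k$ with $|k|\leq2c_0r$. Indeed, $|\psi'(X)|\leq C/|X|$ for $|\arg X|\leq7\pi/8$. By \eqref{ray} and Cauchy's estimates, this part of the integral is regular.

On the part $|t|\leq r$, the integrand is the absolutely convergent series
\begin{equation}\label{double}
\sum_{j\geq1,\ i\geq0}\frac{(-1)^{i+j-1}}{\pi j}\,(k^2+t^2)^{sj}\,t^{2i}\,\zeta^{-2i-1}.
\end{equation}
Fix an even integer $K'>K$, and consider a term with $2sj+2i\geq K'$. Recall that $4r\leq1$, $4r\leq|\zeta|$, and $k^2+|t|^2\leq4r^2$. Hence, for $2b\leq K'$, the $b$-th derivative of this term with respect to $k^2$ is bounded by
\[Cj^b\,r^{-1-2b}\,2^{-(2sj+2i)}.\]
These bounds are summable. By Taylor's formula, the total contribution of such terms to the integral is regular.

Finitely many terms remain. For each of them let $\kappa=2sj+2i+1$, and write
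\[J_{ji}=\int_0^T(k^2+t^2)^{sj}t^{2i}dt=k^\kappa\int_0^{T/k}(1+t^2)^{sj}t^{2i}dt.\]
Suppose that $\kappa$ is not an even integer. Integrating the binomial series at infinity, we get
\[J_{ji}=\beta_{ji}k^\kappa+\sum_{b\geq0}\binom{sj}b\frac{T^{\kappa-2b}}{\kappa-2b}\,k^{2b},\qquad
\beta_{ji}=\frac{\Gamma(i+\frac12)\,\Gamma(-sj-i-\frac12)}{2\,\Gamma(-sj)}.\]
The constant $\beta_{ji}$ does not depend on $\vartheta$, because the integrand is holomorphic in $\{\re t>0\}$. Its value is that of Euler's Beta integral, continued analytically in the exponent $sj$. The sum over $b$, multiplied by $\zeta^{-2i-1}$, is regular. Moreover,
\begin{equation}\label{ratio}
(-1)^i\beta_{ji}=\beta_{j0}\,\frac{(1/2)_i}{(sj+3/2)_i}.
\end{equation}

If $\kappa$ is an even integer, then $\beta_{ji}k^\kappa$ and the term $b=\kappa/2$ are replaced by
\[\binom{sj}{\kappa/2}k^\kappa\log(T/k)+Ck^\kappa.\]
Since $|\zeta|^{-2i-1}(1+|\log r|)\leq Cr^{-\kappa}$, only the term with $\log k$ is not regular. Its coefficients $-\binom{sj}{sj+i+1/2}$ also satisfy the relation \eqref{ratio}.

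In both cases, the nonregular terms coming from \eqref{double} are the corresponding terms of $-\Lambda(k,k/\zeta)$. Letting $k\to0$ identifies the constant term as $\log\Phi_0$.

Finally, every factor $\log k$ comes with a positive power $k^{2sj}$, and $k\leq k/r\leq1$. Therefore any product of the terms found above and of powers of $k/\zeta$ is $O((k/r)^K)$ if its order exceeds $K$. This proves \eqref{logexp}. It also allows us to exponentiate \eqref{logexp} and to multiply by the Taylor expansion of $B(k/\zeta)$. The lemma follows, with $A_b$ the coefficient of $k^{2b}$ in $\Phi_0^{-1}\exp(-\sum k^{2b}a_b)$.
\end{proof}

For $y>0$, let $\mathcal C_y$ be the boundary of $\Sigma\cap\{|\zeta|\geq1/y\}$, oriented upwards. Define
\[E_k^B(y)=\frac1{2\pi i}\int_{\mathcal C_y}e^{\zeta y}\,\frac{B(k/\zeta)}{\Phi_k(\zeta)}\,d\zeta.\]
On $\mathcal C_y$ we have $|\zeta|\geq1/y$ and $r^{-1}\leq4(1+y)$, while $\int_{\mathcal C_y}|e^{\zeta y}||d\zeta|\leq C/y$. Hence
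\begin{equation}\label{rho}
|E_k^B(y)|\leq C\rho(y),\qquad\rho(y)=y^{s-1}(1+y)^{-s}.
\end{equation}
By the usual inversion formula, the Laplace transform of $E_k^B$ is $B(k/\zeta)/\Phi_k(\zeta)$. For $\omega\in S^{n-2}$ and a function $g$, set
\[I^B(k,\omega)=\int_{\R^n_+}g(x)\,e^{-ik\omega\cdot x'}E_k^B(y)\,dx.\]

\begin{lem}\label{expansion}
Assume that $\int_{\R^n_+}|g|\jp x^K\rho(y)\,dx<\infty$. Then there are numbers $c_{d,l}(\omega)$, for integers $0\leq l\leq d<K$, which do not depend on $B$ and satisfy
\begin{equation}\label{parity}
c_{d,l}(-\omega)=(-1)^{d-l}c_{d,l}(\omega),
\end{equation}
such that, as $k\downarrow0$,
\begin{equation}\label{Iexp}
I^B(k,\omega)=\Bigl[\sum_{d<K}k^d\sum_{l=0}^dc_{d,l}(\omega)\,Q_l^B(k)\Bigr]_K+O\bigl(k^K|\log k|^C\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $e_{b,l}(y)=\frac1{2\pi i}\int_{\mathcal C_y}e^{\zeta y}A_b(\zeta)\zeta^{-l}d\zeta$. By Lemma \ref{symbol}, we have $|e_{b,l}(y)|\leq C\rho(y)(1+y)^{2b+l}$ and
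\[E_k^B(y)=\Bigl[\sum_{b,l}k^{2b+l}Q_l^B(k)\,e_{b,l}(y)\Bigr]_K+O\bigl(k^K(1+y)^K\rho(y)\bigr).\]
We multiply each term of order $\alpha<K$ by
\[e^{-ik\omega\cdot x'}=\sum_{0\leq a<K-\alpha}\frac{(-ik\omega\cdot x')^a}{a!}+O\bigl((k|x'|)^{K-\alpha}\bigr).\]
Since $2b+l\leq\alpha$, all the errors are $O(k^K|\log k|^C\jp x^K\rho(y))$. Integrating against $g$ gives \eqref{Iexp}, with
\[c_{d,l}(\omega)=\sum_{a+2b=d-l}\int_{\R^n_+}g(x)\,\frac{(-i\omega\cdot x')^a}{a!}\,e_{b,l}(y)\,dx.\]
This formula also gives \eqref{parity}.
\end{proof}

\section{Vanishing of the moments}\label{s4}

In this section $u$, $m$ and $M$ are as in Proposition \ref{moments}. We take $g=Lu+u$, which belongs to $H^{1-s}(\R^n)$.

Choose a finite $q\geq2$ with $q>1/s$ and $H^{1-s}(\R)\subset L^q(\R)$. Then $\rho\in L^{q'}(0,1)$, and so $|g|\rho$ is integrable on bounded subsets of $\R^n_+$. Together with the decay of $g$, this shows that Lemma \ref{expansion} applies whenever
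\begin{equation}\label{K}
K<M-n+1.
\end{equation}

The next lemma is the only place where the boundary condition is used.

\begin{lem}\label{WH}
For all $k>0$, $\omega\in S^{n-2}$ and $\lambda>0$,
\[I^1(k,\omega)=0,\qquad I^{B_\lambda}(k,\omega)=k\,\Phi_k(\lambda k)\int_{\R^n_+}u(x)\,e^{-k(i\omega\cdot x'+\lambda y)}dx.\]
\end{lem}

\begin{proof}
All terms are continuous in $\xi'=k\omega\neq0$, so it suffices to consider almost every $\xi'$. Let $v$ and $\gamma$ be the Fourier transforms in $x'$ of $u$ and $g$ at this frequency. Then $v\in H^{1+s}(\R)$ is supported in $[0,\infty)$, and $\gamma\in H^{1-s}(\R)$.

Define $w\in H^1(\R)$ by $\hat w(\eta)=\Phi_k(i\eta)\hat v(\eta)$, and let $\tilde v$ be the Laplace transform of $v$. The function $(1+\zeta)\tilde v(\zeta)$ lies in the Hardy space $H^2$ of $\{\re\zeta>0\}$, and $\Phi_k(\zeta)/(1+\zeta)$ is bounded there. By the Paley--Wiener theorem, $w$ is supported in $[0,\infty)$ and has Laplace transform $\Phi_k\tilde v$. Since $w$ is continuous, $w(0)=0$.

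By Lemma \ref{factor} we also have $\hat w(\eta)=\hat\gamma(\eta)/\Phi_k(-i\eta)$. That is,
\begin{equation}\label{w}
w(y)=\int_0^\infty\gamma(y+t)\,E_k^1(t)\,dt.
\end{equation}
By \eqref{rho}, $E_k^1$ belongs to $L^{q'}(0,1)$ and to $L^2(1,\infty)$, while $\gamma\in L^q\cap L^2$. So the right side is continuous, and \eqref{w} holds for every $y$.

Taking $y=0$ gives the first identity. For the second, multiply \eqref{w} by $ke^{-\lambda ky}$ and integrate over $y>0$. It remains to note that
\[k\int_0^te^{-\lambda ky}E_k^1(t-y)\,dy=E_k^{B_\lambda}(t),\]
since both sides have the Laplace transform $k/((\zeta+\lambda k)\Phi_k(\zeta))$.
\end{proof}

When $s$ is irrational there are no logarithms, and $Q_l^1(k)=\sum_jq_{j,l}\,k^{2sj}$, where
\begin{equation}\label{q}
\sum_{j,l\geq0}q_{j,l}\,t^jz^l=\exp\Bigl(\sum_{j\geq1}X_j\,t^jh_j(z)\Bigr).
\end{equation}
The determinants in the definition of $\mathcal S$ are
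\begin{equation}\label{dets}
D_r(s)=\det(q_{j,2i-1})_{1\leq i,j\leq r},\qquad D_r^*(s)=\det(q_{j+1,2i})_{1\leq i,j\leq r},\qquad r\geq1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{moments}]
By Lemma \ref{WH}, $I^1\equiv0$. Hence, for $B=1$, the total coefficient of each $k^\alpha(\log k)^\nu$ with $\alpha<K$ in \eqref{Iexp} is zero. We will deduce that
\begin{equation}\label{czero}
c_{d,l}(\omega)=0\qquad\text{for all }0\leq l\leq d\leq m+1\text{ and all }\omega.
\end{equation}

\emph{Case} (A). Here $\theta=s$, and
\[M-n+1=m+1+s(m+3)+s(n+2s-1).\]
So we can choose $K\notin\mathcal E$ that satisfies \eqref{K} and $K>m+1+s(m+3)$.

Fix $d\leq m+1$. Since $s$ is irrational, the number $d+2sj$ determines $d$ and $j$. It is less than $K$ when $j\leq d/2+1$. Therefore
\[\sum_{l=0}^dq_{j,l}\,c_{d,l}(\omega)=0\qquad\text{for }0\leq j\leq d/2+1.\]
For $j=0$ this says that $c_{d,0}=0$. Comparing $\omega$ with $-\omega$ and using \eqref{parity}, we see that the sums over odd $l$ and over even $l$ vanish separately.

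There are $r=\lceil d/2\rceil$ unknowns with $l$ odd, and the equations $j=1,\dots,r$ for them have determinant $D_r(s)\neq0$. There are $r=\lfloor d/2\rfloor$ unknowns with $l\geq2$ even, and the equations $j=2,\dots,r+1$ for them have determinant $D_r^*(s)\neq0$. This proves \eqref{czero}.

\emph{Case} (B). Write $s=\theta/(2j_0)$ in lowest terms, so that $\theta$ is odd. Since $M-n+1>(1+\theta)(m+1)$, we can choose $K\notin\mathcal E$ between these two numbers.

If $\tau_j$ contains a logarithm, then $2sj\geq\theta$, with equality only for $j=j_0$. So every term $k^\alpha(\log k)^\nu$ of $Q_l^1$ has $\alpha\geq\theta\nu$. Moreover, the coefficient of $k^{\theta\nu}(\log k)^\nu$ in $Q_l^1$ is
\[\frac{Y_{j_0}^\nu}{\nu!}\,p_{\nu,l},\qquad\text{where}\quad h_{j_0}(z)^\nu=\sum_lp_{\nu,l}\,z^l.\]

We argue by induction on $d\leq m+1$. Assume that $c_{d',l}=0$ for all $d'<d$. For $0\leq\nu\leq d$, consider the coefficient of $k^{d+\theta\nu}(\log k)^\nu$ in \eqref{Iexp}; its order is less than $K$. Indices $d'>d$ do not contribute, because they would require $\alpha<\theta\nu$. Hence
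\[\sum_{l=0}^dp_{\nu,l}\,c_{d,l}(\omega)=0\qquad\text{for }\nu=0,\dots,d.\]
Since $h_{j_0}(z)=z+O(z^3)$, this system is triangular with ones on the diagonal. Thus \eqref{czero} holds in this case too.

\emph{Conclusion.} In both cases $K>m+1$, and the numbers $c_{d,l}$ do not depend on $B$. So \eqref{Iexp} and \eqref{czero} give $I^{B_\lambda}(k,\omega)=o(k^{m+1})$. By Lemmas \ref{factor} and \ref{WH},
\[\int_{\R^n_+}u(x)\,e^{-k(i\omega\cdot x'+\lambda y)}dx=o(k^m)\qquad\text{as }k\downarrow0.\]
Since $\jp x^mu\in L^1$, the left side is a $C^m$ function of $k\geq0$. Therefore
\[\int u(x)\,(i\omega\cdot x'+\lambda y)^a\,dx=0\qquad\text{for }a=0,\dots,m.\]
This holds for all $\omega\in S^{n-2}$ and $\lambda>0$. By homogeneity, it holds for all $(\omega,\lambda)$ in an open subset of $\R^n$. The left side is a polynomial in $(\omega,\lambda)$, so its coefficients vanish. These are nonzero multiples of the moments of $u$ of order $a$.
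\end{proof}

\appendix
\section{Nonvanishing of the determinants $D_r$ and $D_r^*$}

By \eqref{hX} and \eqref{q}, the determinants \eqref{dets} are polynomials in $X_1,X_2,\dots$ whose coefficients are rational functions of $s$. In particular, they are meromorphic functions of $s\in\mathbb C$.

\begin{prop}\label{count}
None of the functions $D_r$, $D_r^*$ is identically zero. Consequently, $\mathcal S$ is countable.
\end{prop}

We need the following lemma, whose first step is a standard argument for difference equations.

\begin{lem}\label{indep}
The functions $X_j(s)$, $j\geq1$, are algebraically independent over $\mathbb C(s)$.
\end{lem}

\begin{proof}
Suppose not, and take a relation $\sum_\alpha T_\alpha=0$ with the least possible number of terms. Here the $T_\alpha$ are distinct monomials in the $X_j$ with nonzero rational coefficients. There are at least two of them.

Each quotient $X_j(s+1)/X_j(s)$ is rational. Hence $T_\alpha(s+1)=R_\alpha(s)T_\alpha(s)$ with $R_\alpha$ rational. For fixed $\beta$, the relation $\sum_\alpha(R_\alpha-R_\beta)T_\alpha=0$ is shorter, so all the $R_\alpha$ coincide. The quotient of two of the terms is then a $1$-periodic function
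\[P(s)=R(s)\prod_{j\leq J}X_j(s)^{n_j},\]
where $R\not\equiv0$ is rational, $n_j\in\Z$, and $n_J\neq0$.

Let $s=\nu+\frac1{2J}$ with $\nu\in\Z$. If $\nu$ is large and positive, then $X_J$ has a pole at $s$, while $R$ and the $X_j$ with $j<J$ are finite and nonzero there. So $P$ has a zero or a pole at $s$. If $\nu$ is large and negative, all the Gamma functions in \eqref{hX} have positive arguments, and $P(s)$ is finite and nonzero. This contradicts periodicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
By Lemma \ref{indep}, it suffices to find in each determinant one monomial in the $X_j$ with nonzero coefficient. Write $[z^l]h$ for the coefficient of $z^l$ in $h$, and let
\[\Delta_r=\det\bigl([z^{2i-1}]h_j\bigr)_{1\leq i,j\leq r}=\det\left(\frac{(1/2)_{i-1}}{(sj+3/2)_{i-1}}\right)_{1\leq i,j\leq r}.\]
Multiply row $j$ by $(sj+3/2)_{r-1}$. Column $i$ then becomes a polynomial of exact degree $r-i$, evaluated at the points $sj$. By Vandermonde's formula, $\Delta_r\neq0$ for $s>0$.

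The series $h_j$ are odd. So for odd $l$, the part of $q_{j,l}$ of lowest degree in the variables $X$ is $X_j[z^l]h_j$. Hence the coefficient of $X_1\cdots X_r$ in $D_r$ is $\Delta_r$.

For even $l\geq2$, the part of $q_{j+1,l}$ of lowest degree is
\[\frac12\sum_{a+b=j+1}X_aX_b\,[z^l](h_ah_b).\]
For $j=1$ this equals $\frac12X_1^2[z^l]h_1^2$. For $j\geq2$ it involves only $X_1,\dots,X_j$, and $X_j$ appears only in the term $X_1X_j[z^l](h_1h_j)$. We select $X_r$ from the last row, then $X_{r-1}$ from the previous one, and so on. This shows that the coefficient of $X_1^{r+1}X_2\cdots X_r$ in $D_r^*$ is
\[\tfrac12\det\bigl([z^{2i}](h_1h_j)\bigr)_{1\leq i,j\leq r}=\tfrac12\Delta_r.\]
The last equality holds because multiplication by $h_1=z+O(z^3)$ acts on the coefficients as a triangular matrix with ones on the diagonal.
\end{proof}

\end{document}
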